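\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bfa}{{\mathbf a}}
\newcommand{\bfe}{{\mathbf e}}
\newcommand{\bfu}{{\mathbf u}}
\newcommand{\bfv}{{\mathbf v}}
\newcommand{\bfw}{{\mathbf w}}
\newcommand{\bfalp}{{\boldsymbol\alpha}}
\newcommand{\bfbet}{{\boldsymbol\beta}}
\newcommand{\bfgam}{{\boldsymbol\gamma}}
\newcommand{\bftet}{{\boldsymbol\theta}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\grJ}{{\mathfrak J}}
\newcommand{\grM}{{\mathfrak M}}
\newcommand{\grS}{{\mathfrak S}}
\newcommand{\grT}{{\mathfrak T}}
\newcommand{\grW}{{\mathfrak W}}
\newcommand{\dbF}{{\mathbb F}}
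\newcommand{\dbN}{{\mathbb N}}
\newcommand{\dbR}{{\mathbb R}}
\newcommand{\dbT}{{\mathbb T}}
\newcommand{\dbZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\mmod}[1]{\ ({\rm mod}\ #1)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\card}{card}

\begin{document}
\title{Vinogradov systems with an arbitrary slice off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_{s,k,r}(X)$ be the $2s$-th moment of the Weyl sum belonging to the Vinogradov system
of degree $k$ with the equation of degree $r$ deleted. For all $k\ge 3$ and $1\le r<k$, we
prove the conjectured bound $I_{s,k,r}(X)\ll X^{2s-k(k+1)/2+r+\eps}$ whenever
$$s\ge \frac{k(k+1)}{2}-\frac{k+r}{k-r+2},$$
with an asymptotic formula when the inequality is strict. For $r=1$ this recovers a recent
theorem of Wooley. For $r\ge 2$ the range is new, and we also sharpen the known bounds for
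all smaller $s$ exceeding $k(k-1)/2$. The proof averages over dilations as well as
translations, by means of a decoupling inequality that is uniform in a prime modulus.
\end{abstract}
\maketitle

\section{Introduction}
The proofs of Vinogradov's mean value theorem rest on translation invariance, and this is
lost as soon as one equation of lower degree is deleted from the system. This paper concerns
the mean values that result. Given integers $k>r\ge 1$ and a real number $s>0$, put
$$
\psi(x;\bfalp)=\sum_{\substack{1\le j\le k\\ j\ne r}}\alpha_jx^j\quad\text{and}\quad
I_{s,k,r}(X)=\int_{[0,1)^{k-1}}\biggl|\sum_{1\le x\le X}e(\psi(x;\bfalp))\biggr|^{2s}\dd\bfalp .
$$
For integral $s$, this mean value counts the solutions of
$$
\sum_{i=1}^s(x_i^j-y_i^j)=0\quad (1\le j\le k,\ j\ne r)
$$
in integers from $[1,X]$. Write $K=k(k+1)/2$. The main conjecture in this setting is that
\begin{equation}\label{1.1}
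I_{s,k,r}(X)\ll X^\eps\bigl(X^s+X^{2s-K+r}\bigr),
\end{equation}
the two terms being equal at the critical exponent $s=K-r$. We prove this conjecture, for
every $r$, as soon as $s$ reaches
\begin{equation}\label{1.2}
s_0=s_0(k,r)=\frac{k(k+1)}{2}-\frac{k+r}{k-r+2}.
\end{equation}

\begin{theorem}\label{theorem1.1}
Let $k\ge 3$ and $1\le r<k$, and let $s$ be a real number with $s\ge s_0$. Then for each
$\eps>0$, one has $I_{s,k,r}(X)\ll X^{2s-K+r+\eps}$. When $s>s_0$, there is moreover a
positive number $C_{s,k,r}$ for which $I_{s,k,r}(X)\sim C_{s,k,r}X^{2s-K+r}$.
\end{theorem}

Two ranges of \eqref{1.1} are known for all $r$. The range $s\ge K$ follows from the main
conjecture in Vinogradov's mean value theorem, proved by Wooley \cite{Woo2016} and by
Bourgain, Demeter and Guth \cite{BDG2016}. At the other end, nested efficient congruencing
\cite[Corollary 1.2]{Woo2019} gives
\begin{equation}\label{1.3}
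I_{s,k,r}(X)\ll X^{s+\eps}\quad (0<s\le k(k-1)/2).
\end{equation}
For $r=1$, Brandes and Wooley \cite[Theorem 1.1]{BW2017} extended \eqref{1.3} to integers
$s\le (k^2-1)/2$, and Wooley \cite{Woo2026a} has recently proved \eqref{1.1} in full (see
also \cite{Woo2026c}). Since $s_0(k,1)=K-1$, Theorem \ref{theorem1.1} and H\"older's
inequality give another proof of his result. Our interest is in $r\ge 2$, where much less
is known. Wooley \cite{Woo2015} obtained the sharp ninth moment when $(k,r)=(3,2)$, the
natural analogue of which for $r=k-1$ is the range $2s\ge k^2$ (compare
\cite[\S14]{Woo2019}). In these cases Theorem \ref{theorem1.1} requires only $2s\ge 26/3$
and $2s\ge k^2-(k-2)/3$, respectively. Thus for $r=k-1$ it covers more than two thirds of
the interval from the critical exponent to $K$. When $(k,r)$ is $(4,3)$, $(5,3)$ or $(5,4)$,
it covers every integer $s$ beyond the critical exponent.

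To describe the method, we recall that the argument of \cite{BW2017}, which originates in
\cite{Woo2012, Woo2015}, restores the missing equation and then averages over a common
shift of the variables. The missing power sum takes about $X^r$ values, and there are only
$X$ shifts, so that a factor of about $X^{r-1}$ is lost. We first confine the variables to
a progression $x=qy+z$ with $q\asymp Q$. The missing power sum then takes only about
$X^rQ^{-k}$ values. Furthermore, there are now about $XQ$ pairs $(q,z)$ over which to
average, all of which lead to the same complete Vinogradov system in $y$. The loss
disappears when $Q=X^{(r-1)/(k+1)}$.

Two estimates are needed to carry out this plan. The first is a sharp bound for an auxiliary
mean value involving binary forms in $q$ and $z$. The second is an efficient passage to
progressions, valid for about $Q$ different moduli. Efficient congruencing provides such a
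passage when the modulus is a high power of a prime, but these moduli are far too sparse.
We prove instead a dichotomy for each large prime $p$. Either one may pass to progressions
modulo $p$ at the optimal cost, or one may pass to progressions modulo a bounded power of
$p$ so cheaply that no averaging is required.

The same work improves the bounds available in the remaining range of $s$.

\begin{theorem}\label{theorem1.2}
Let $k\ge 3$ and $1\le r<k$, and suppose that $k(k-1)/2\le s\le s_0$. Then for each
$\eps>0$, one has $I_{s,k,r}(X)\ll X^{s+\Delta+\eps}$, where
$$
\Delta=\frac{r-1}{k+1}\Bigl(s-\frac{k(k-1)}{2}\Bigr).
$$
\end{theorem}

Together with \eqref{1.3}, this supersedes \cite[Theorem 1.2]{BW2017}, in which the excess
over the diagonal exponent is never less than $(r-1)/2$. Interpolation between \eqref{1.3}
and the case $s=K$ would give $r/k$ in place of $(r-1)/(k+1)$. We stress, however, that
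for $r\ge 2$ we do not prove \eqref{1.1} when $k(k-1)/2<s<s_0$. At the critical exponent,
our bound exceeds the conjectured one by the factor $X^{(r-1)(k-r)/(k+1)}$.

We state the auxiliary mean value estimate in \S2. In \S3 we prove a transversality
estimate for certain families of non-negative functions, and from it we derive two
decoupling inequalities in \S4. The first of these yields the auxiliary estimate in \S5.
The second is applied in \S6, where we also carry out the average over progressions.
Theorems \ref{theorem1.1} and \ref{theorem1.2} are deduced in \S7.

Throughout, we suppose that $k\ge 3$ and $1\le r<k$, and that $X$ is large. Statements
involving $\eps$ are asserted for every $\eps>0$. Unless we indicate otherwise, implicit
constants depend only on $k$, $s$ and $\eps$. In particular, they do not depend on the
prime $p$. We write $e(\theta)={\rm e}^{2\pi{\rm i}\theta}$, we denote by $\|\theta\|$ the
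distance from $\theta$ to $\dbZ$, and we use $\oint$ for integration over a torus
$\dbT^d=\dbR^d/\dbZ^d$. We often use the fact that a non-singular integral matrix acts on
$\dbT^d$ in a measure-preserving manner.

\section{An auxiliary mean value}
For $H>0$, define the kernel
$$
\Phi_H(\theta)=H\card\{l\in\dbZ:|\theta-l|\le 1/H\}.
$$
This function has period $1$, and it is immediate from the definition that
\begin{equation}\label{2.1}
\Phi_H(\theta)\le H+2,\quad \oint\Phi_H(\theta)\dd\theta=2\quad\text{and}\quad
\frac1p\sum_{c=1}^p\Phi_H(\theta+c/p)=\Phi_{H/p}(p\theta).
\end{equation}
From here to the end of \S5, we fix an integer $d$ with $2\le d\le k$ and put
$T=d(d+1)/2$. We consider the binary form
$$
B(q,z;\bfgam)=\gamma_1q^{d-1}+\gamma_2q^{d-2}z+\ldots+\gamma_dz^{d-1},
$$
and when $\calZ$ is a finite set of pairs of integers, we put
$$
A(\calZ;H)=\oint\biggl(\sum_{(q,z)\in\calZ}\Phi_H(B(q,z;\bfgam))\biggr)^{T}\dd\bfgam .
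$$

\begin{theorem}\label{theorem2.1}
Let $\calZ$ be a set of $Z$ pairs of coprime integers $(q,z)$ with $1\le q,z\le X$. Then,
uniformly for $H>0$, one has $A(\calZ;H)\ll X^\eps Z(Z+H)^{T-1}$.
\end{theorem}

This is sharp apart from the factor $X^\eps$, since H\"older's inequality gives
$A(\calZ;H)\ge(2Z)^T$, while the diagonal terms contribute at least $2ZH^{T-1}$. The case
in which $\calZ$ consists of all pairs $(1,z)$ corresponds to the auxiliary mean value of
\cite[\S2]{BW2017}. If in addition $H=X$, the estimate is due to Wooley (see
\cite[Lemma 2.1]{Woo2026b}), who deduces it from a bound for a translation-dilation
invariant system in two variables. Related incidence estimates over the real numbers
underlie the restricted projection theorem of Gan, Guo and Wang \cite{GGW2024}. We must
allow $q$ to run over an arbitrary set, and we give a direct proof in \S5.

\section{A transversality estimate}
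Sums of the kernels $\Phi_H$ and square functions of exponential sums have two properties
in common, and we begin by isolating these. Let $p$ be a prime, and let
$\bfw=(w_1,\ldots,w_d)$ be a tuple of polynomials in $\dbZ[t]$, of degree less than $k$,
that are linearly independent modulo $p$. Then
\begin{equation}\label{3.1}
\card\{c\in\dbF_p:\bfa\cdot\bfw(c)=0\}<k\quad(\bfa\in\dbF_p^d\setminus\{{\mathbf 0}\}).
\end{equation}
By a {\it tower} we mean a family of bounded measurable functions
$F_{b,\xi}:\dbT^d\to[0,\infty)$, indexed by the integers $b\ge 1$ and $1\le\xi\le p^b$,
such that the following hold for all $\bfalp$.
\begin{enumerate}
\item[(i)] If $j\ge 1$ and $\bfa\in\dbZ^d$, and $(t-\xi)^{j-1}$ divides
$\bfa\cdot\bfw(t)$, then
$$F_{b,\xi}(\bfalp+p^{-jb}\bfa)=F_{b,\xi}(\bfalp).$$
\item[(ii)] As a function of $\bfa\in\dbZ^d$, the quantity
$F_{b,\xi}(\bfalp+p^{-b-1}\bfa)$ depends only on $\bfa\cdot\bfw(\xi)$ modulo $p$. Its mean
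over $\bfa$ modulo $p$ is the sum of $F_{b+1,\zeta}(\bfalp)$ over the indices
$\zeta\equiv\xi\mmod{p^b}$.
\end{enumerate}

Fix a tower, and for $1\le c\le p$ write
$$
F_b^{(c)}=\sum_{\xi\equiv c\mmod p}F_{b,\xi}.
$$
The case $j=1$ of (i) shows that $F_b^{(c)}$ is invariant under the group
$\calB_b=p^{-b}\dbZ^d/\dbZ^d$. By (ii), the quantity $F_b^{(c)}(\bfalp+p^{-b-1}\bfa)$
depends only on $\bfa\cdot\bfw(c)$ modulo $p$, and has mean $F_{b+1}^{(c)}(\bfalp)$. Each
value of $\bfa\cdot\bfw(c)$ that occurs does so for a proportion at least $1/p$ of the
vectors $\bfa$. Hence, whenever the numbers $\bfa_i\cdot\bfw(c)$ are distinct modulo $p$,
one has
\begin{equation}\label{3.2}
\sum_iF_b^{(c)}(\bfalp+p^{-b-1}\bfa_i)\le pF_{b+1}^{(c)}(\bfalp).
\end{equation}

Given a natural number $N$, we introduce the trimmed sums
\begin{equation}\label{3.3}
S_b(\bfalp)=\min_{\card\calC\le k(N-b)}\ \sum_{c\notin\calC}F_b^{(c)}(\bfalp)
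\quad(1\le b\le N),
\end{equation}
where $\calC$ runs over sets of residue classes modulo $p$. The function $S_b$ is invariant
under $\calB_b$, and \eqref{3.2} shows that $S_b\le pS_{b+1}$. Discarding a few dominant
classes is a device from the broad and narrow analysis of Bourgain and Guth
\cite{BG2011, Gut2018}. The comparison of square functions across many scales is familiar
from the work of Guth, Maldague and Wang \cite{GMW2024}; see also \cite{Ent2026} for an
elementary approach to decoupling through entropy. Our first lemma is a simple form of the
multilinear Kakeya inequality over $\dbF_p$.

\begin{lemma}\label{lemma3.1}
Suppose that $1\le l<N$, and let $V$ be a subspace of $\dbF_p^d$ of dimension $\nu\ge 1$.
Then for every $\bfalp$, one has
$$
p^{-\nu}\sum_{\bfa\in V}S_l(\bfalp+p^{-l-1}\bfa)^\nu\le S_{l+1}(\bfalp)^\nu .
$$
\end{lemma}

\begin{proof}
Let $\calC$ be a set attaining the minimum that defines $S_{l+1}(\bfalp)$. Call a tuple
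$(c_1,\ldots,c_i)$ of classes outside $\calC$ {\it independent} if the linear forms
$\bfa\cdot\bfw(c_1),\ldots,\bfa\cdot\bfw(c_i)$ are linearly independent on $V$. When
$0\le i<\nu$, these forms have a common zero $\bfa'\ne{\mathbf 0}$ in $V$, and an
independent tuple may be extended by any $c\notin\calC$ with $\bfa'\cdot\bfw(c)\ne 0$. By
\eqref{3.1}, this excludes at most $\card\calC+k\le k(N-l)$ classes. On summing over
$c_\nu,\ldots,c_1$ in turn, we therefore obtain
$$
S_l(\bfalp+p^{-l-1}\bfa)^\nu\le
\sum_{(c_1,\ldots,c_\nu)}\ \prod_{i=1}^\nu F_l^{(c_i)}(\bfalp+p^{-l-1}\bfa),
$$
where the sum is over independent $\nu$-tuples. For each such tuple, the $\nu$ linear forms
map $V$ bijectively onto $\dbF_p^\nu$. The mean of the product over $\bfa\in V$ is thus
$\prod_iF_{l+1}^{(c_i)}(\bfalp)$. The lemma follows on extending the sum to all tuples of
classes outside $\calC$.
\end{proof}

We next identify a large group under which $F_{b,\xi}$ is invariant. By reducing the matrix
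of Taylor coefficients of $\bfw$ at $\xi$ to echelon form over $\dbZ$, we find a basis
$\bfe_1,\ldots,\bfe_d$ of $\dbZ^d$ for which $(t-\xi)^{j-1}$ divides
$\bfe_j\cdot\bfw(t)$ $(1\le j\le d)$. Let $\Gamma(b,\xi)$ be the subgroup of $\dbT^d$
generated by the points $p^{-jb}\bfe_j$. This group has order $p^{bT}$, it lies between
$\calB_b$ and $\calB_{db}$, and by (i) it leaves $F_{b,\xi}$ invariant.

When $db\le N$, we define
$$
\Theta_b=\frac{S_1^d}{S_bS_{2b}\cdots S_{db}}
$$
at points where $S_1>0$, and we put $\Theta_b=0$ elsewhere. Also, given $s\ge 1$, we write
$$
\Lambda_b=\Biggl(\sum_{\xi=1}^{p^b}\Bigl(\oint F_{b,\xi}^s\dd\bfalp\Bigr)^{1/s}\Biggr)^s
\quad(b\ge 1).
$$

\begin{lemma}\label{lemma3.2}
Suppose that $s\ge 1$ and $db\le N$. Then
$$
\oint\Theta_bF_{b,\xi}^s\dd\bfalp\le\oint F_{b,\xi}^s\dd\bfalp\quad(1\le\xi\le p^b)
\quad\text{and}\quad\oint\Theta_bS_b^s\dd\bfalp\le\Lambda_b.
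$$
\end{lemma}

\begin{proof}
Fix $\xi$. For $1\le l\le db$, let $\Gamma_l\subseteq\calB_l$ be the group generated by the
points $p^{-\min\{l,jb\}}\bfe_j$, so that $\Gamma_{db}=\Gamma(b,\xi)$. For $l<db$, let
$V_l$ be the span modulo $p$ of those $\bfe_j$ with $jb>l$, and let $\nu_l$ be its
dimension. Put $R_l=(S_l/S_{l+1})^{\nu_l}$ where $S_{l+1}>0$, and $R_l=0$ elsewhere. Then
$\Theta_b=R_1\cdots R_{db-1}$, and $R_l$ is invariant under $\calB_l$.

The image of $\Gamma_{l+1}$ in $\calB_{l+1}/\calB_l$ consists of the points
$p^{-l-1}\bfa$ with $\bfa\in V_l$, and $S_{l+1}$ is invariant under $\Gamma_{l+1}$. Lemma
\ref{lemma3.1} therefore shows that $R_l$ has mean at most $1$ on each coset of
$\Gamma_{l+1}$. By induction on $l$, the same holds for $R_1\cdots R_l$. Indeed, a coset of
$\Gamma_{l+1}$ splits into cosets of $\Gamma_l$, on each of which $R_l$ is constant and
$R_1\cdots R_{l-1}$ has mean at most $1$. Thus $\Theta_b$ has mean at most $1$ on each
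coset of $\Gamma(b,\xi)$, and the first assertion follows from the invariance of
$F_{b,\xi}$. Since $S_b\le\sum_\xi F_{b,\xi}$, the second follows by Minkowski's
inequality for the measure $\Theta_b\dd\bfalp$.
\end{proof}

The scale $b$ at which we apply this lemma will depend on $\bfalp$. It is chosen by means
of the following observation.

\begin{lemma}\label{lemma3.3}
Let $s\ge T$, $\eta>0$ and $b_0\in\dbN$, and suppose that
$N\ge b_0d^{\lceil T/\eta\rceil}$. Let $\lambda_1,\ldots,\lambda_N$ be real numbers with
$0\le\lambda_b\le b$, and put
\begin{equation}\label{3.4}
E_b=s\lambda_b-(\lambda_b+\lambda_{2b}+\ldots+\lambda_{db}).
\end{equation}
Then there is an integer $b$ with $b_0\le b\le N/d$ for which
$E_b\le\bigl((s-T)\lambda_{b_0}/b_0+\eta\bigr)b$.
\end{lemma}

\begin{proof}
Suppose otherwise, and write $t_b=\lambda_b/b$. If $b_0\le b\le N/d$ and
$t_b\le t_{b_0}$, then
$$
\sum_{j=1}^djt_{jb}=st_b-E_b/b<st_b-(s-T)t_{b_0}-\eta\le Tt_b-\eta .
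$$
Hence $t_{jb}<t_b-\eta/T$ for some $j\le d$. Starting from $b_0$, we may take this step
$\lceil T/\eta\rceil$ times. Since $t_{b_0}\le 1$, we arrive at an index $b\le N$ with
$t_b<0$, which is a contradiction.
\end{proof}

\section{Classification of points}
We now estimate the moments of the function $F=F_{1,1}+\ldots+F_{1,p}$. Let $s\ge T$, and
put
$$
\Omega=\sum_{c=1}^p\oint F_{1,c}^s\dd\bfalp .
$$
Given $N$, we call a point $\bfalp$ {\it regular} when
$$
F(\bfalp)<2S_1(\bfalp)\quad\text{and}\quad S_b(\bfalp)\le pS_1(\bfalp)\quad(1\le b\le N).
$$
If the first condition fails, then $F\le 2(F-S_1)\le 2kN\max_cF_{1,c}$. If only the second
fails, then $F\le 2p^{-1}S_b$ for some $b\le N$. By Minkowski's inequality, the points that
are not regular therefore contribute
\begin{equation}\label{4.1}
O_N\Bigl(\Omega+p^{-s}\sum_{b=1}^N\Lambda_b\Bigr)
\end{equation}
to $\oint F^s\dd\bfalp$. At a regular point, we define $\lambda_b=\lambda_b(\bfalp)$ by the
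relation $S_b=p^{1-\lambda_b}S_1$. Since $S_1\le p^{b-1}S_b$, we have
$0\le\lambda_b\le b$. With $E_b$ as in \eqref{3.4}, we then have
\begin{equation}\label{4.2}
F^s\le 2^sS_1^s=2^sp^{d-s+E_b}\Theta_bS_b^s\quad(1\le b\le N/d).
\end{equation}

\begin{lemma}\label{lemma4.1}
Let $s=T$ and $\eta>0$. Then there are numbers $N$ and $C$, depending only on $d$, $k$ and
$\eta$, such that every tower satisfies
$$
\oint F^T\dd\bfalp\le C\Bigl(\Omega+p^{-T}\sum_{b=1}^Np^{\eta b}\Lambda_b\Bigr).
$$
\end{lemma}

\begin{proof}
Take $b_0=\lceil 2d/\eta\rceil$ and $N=b_0d^{\lceil 2T/\eta\rceil}$. At each regular
point, Lemma \ref{lemma3.3} supplies an index $b$ with $b_0\le b\le N/d$ and
$E_b\le\eta b/2$, whence $d+E_b\le\eta b$. The conclusion follows from \eqref{4.1},
\eqref{4.2} and Lemma \ref{lemma3.2}.
\end{proof}

For $s>T$, the same argument would cost a factor of about $p^{(s-T)b}$ at scale $b$. The
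next lemma is the dichotomy described in the introduction. It shows that this full cost
need be paid only when $b=1$.

\begin{lemma}\label{lemma4.2}
Let $s>T$, and put $\tau=(s-T)(d+1)/(d+2)$. Then there is a number $N$, depending only on
$d$ and $s$, such that every tower satisfies
$$
\oint F^s\dd\bfalp\ll p^{s-T+d-1}\Omega+p^{d-s}\sum_{b=1}^Np^{\tau b}\Lambda_b.
$$
\end{lemma}

\begin{proof}
Put
$$
\eta=\frac{s-T}{(d+1)(d+2)},\quad N=d^{\lceil T/\eta\rceil+1}\quad\text{and}\quad
D=p^{d/(d+1)}.
$$
In view of \eqref{4.1}, we need consider only regular points, and these we divide into
three types.

A regular point is of the first type if $\lambda_j\le jd/(d+1)$ for some $j\le d$. Lemma
\ref{lemma3.3} with $b_0=j$ then provides an index $b\le N/d$ with $E_b\le\tau b$. By
\eqref{4.2} and Lemma \ref{lemma3.2}, these points make an acceptable contribution. At
every other regular point one has $\lambda_j>jd/(d+1)$ for $2\le j\le d$, and consequently
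\begin{equation}\label{4.3}
\Theta_1\ge D^{T-1}p^{1-d}\quad\text{and}\quad 0<p^{d-1}S_d\le DS_1\le DF.
\end{equation}

Such a point is of the second type if some set of at most $k(N+3)D$ classes $c$ accounts
for at least half of the sum $F=\sum_cF_{1,c}$. H\"older's inequality and \eqref{4.3} then
give
$$
F^s\ll D^{s-1}\sum_{c=1}^pF_{1,c}^s\le D^{s-T}p^{d-1}\Theta_1\sum_{c=1}^pF_{1,c}^s.
$$
Since $D\le p$, Lemma \ref{lemma3.2} shows that these points contribute
$O(p^{s-T+d-1}\Omega)$.

The remaining regular points, those of the third type, form a set $\grW$ that is invariant
under $\calB_1$. We show that $\grW$ is sparse in each coset of $\calB_d$. An element of
$\calB_d\setminus\calB_1$ has the form $p^{-l}\bfa$, with $2\le l\le d$ and
$\bfa\not\equiv{\mathbf 0}\mmod p$. We say that the class $c$ is {\it tangent} to this
element when $\bfa\cdot\bfw(c)\equiv 0\mmod p$. This condition depends only on the element
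modulo $\calB_1$, and by \eqref{3.1} it holds for fewer than $k$ classes.

Suppose that $1\le l\le d$, that the points of a set $\calA\subseteq\bfalp+\calB_l$ are
distinct modulo $\calB_1$, and that $c$ is tangent to no difference of two distinct points
of $\calA$. We claim that
\begin{equation}\label{4.4}
\sum_{\bfalp'\in\calA}F_{1,c}(\bfalp')\le p^{l-1}F_l^{(c)}(\bfalp).
\end{equation}
This is clear for $l=1$, since $\calA$ then has at most one element. To pass from $l$ to
$l+1$, divide $\calA$ among those cosets $\bfalp+p^{-l-1}\bfa_i+\calB_l$ that it meets.
The hypothesis on $c$ ensures that the numbers $\bfa_i\cdot\bfw(c)$ are distinct modulo
$p$. The claim thus follows on applying \eqref{4.4} within each coset, and then
\eqref{3.2}.

Now let $\bfalp_1,\ldots,\bfalp_n$ be points of $\grW$ that lie in a single coset of
$\calB_d$ and are distinct modulo $\calB_1$, where $n\le 3D$. The functions $F_d^{(c)}$ are
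constant on this coset. Let $\calC$ attain the minimum defining $S_d$ there, and let
$\calC_i$ be the set of classes tangent to $\bfalp_i-\bfalp_j$ for some $j\ne i$. Then
$\card(\calC\cup\calC_i)\le k(N+3)D$. Since $\bfalp_i$ is not of the second type, we find
from \eqref{4.3} that
$$
\frac{np^{d-1}S_d}{2D}\le\frac12\sum_{i=1}^nF(\bfalp_i)
\le\sum_{c\notin\calC}\ \sum_{\substack{1\le i\le n\\ c\notin\calC_i}}F_{1,c}(\bfalp_i)
\le p^{d-1}S_d,
$$
the last step being an application of \eqref{4.4} for each $c$. Hence $n\le 2D$. As
$\lfloor 2D\rfloor+1\le 3D$, it follows that a coset of $\calB_d$ contains at most $2D$
points of $\grW$ that are distinct modulo $\calB_1$.

For $\bfalp\in\grW$, let $\calC(\bfalp)$ be the set of classes tangent to
$\bfalp'-\bfalp$ for some $\bfalp'\in\grW$ with
$\bfalp'-\bfalp\in\calB_d\setminus\calB_1$. We have shown that
$\card\calC(\bfalp)\le 2kD$, and so H\"older's inequality yields
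\begin{equation}\label{4.5}
F(\bfalp)^s\le 2^sp^{s-1}\sum_{c\notin\calC(\bfalp)}F_{1,c}(\bfalp)^s.
\end{equation}
Observe that $c$ is tangent to every element $p^{-l}\bfa$ of
$\Gamma(1,c)\setminus\calB_1$. For in the basis used to define $\Gamma(1,c)$, the
coefficient of $\bfe_1$ in $\bfa$ is divisible by $p^{l-1}$, while
$\bfe_j\cdot\bfw(c)=0$ for $j\ge 2$. The set
$\{\bfalp\in\grW:c\notin\calC(\bfalp)\}$ therefore meets each coset of $\Gamma(1,c)$ in at
most one coset of $\calB_1$, and so in a proportion at most $p^{d-T}$ of its points. Since
$F_{1,c}$ is invariant under $\Gamma(1,c)$, we conclude from \eqref{4.5} that
$$
\int_\grW F^s\dd\bfalp\ll p^{s-1}p^{d-T}\Omega .
$$
All three types of point have now been accounted for.
\end{proof}

\section{An induction on scales}
The auxiliary estimate follows from Lemma \ref{lemma4.1}, because restricting $z/q$ to a
residue class produces another mean value of the same shape.

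\begin{proof}[The proof of Theorem \ref{theorem2.1}]
Let $\eta>0$, take $N$ and $C$ from Lemma \ref{lemma4.1}, and let $p$ be the least prime
with $p^\eta\ge C(N+1)$. When $a\ge 1$, we call a finite set $\calZ$ of pairs of integers
$(q,z)$ {\it $a$-separated} if $p\nmid q$ for every pair, and the ratios $z/q$ are
distinct modulo $p^a$. When $a\le 0$, we use this term for sets containing at most one
pair, again with $p\nmid q$. We prove by induction on $a\ge -N$ that every $a$-separated
set of $Z$ pairs satisfies
\begin{equation}\label{5.1}
A(\calZ;H)\le C_aZ(Z+H)^{T-1}\quad(H>0),\quad\text{where}\quad C_a=2^Tp^{2\eta(a+N)}.
\end{equation}
For $a\le 0$ this is immediate from \eqref{2.1}.

Suppose then that $a\ge 1$. Take $\bfw(t)=(1,t,\ldots,t^{d-1})$, and put
$$
F_{b,\xi}(\bfgam)=\sum_{\substack{(q,z)\in\calZ\\ z\equiv\xi q\mmod{p^b}}}
\Phi_{Hp^{1-b}}\bigl(p^bB(q,z;\bfgam)\bigr).
$$
These functions form a tower. For if $(t-\xi)^{j-1}$ divides $\bfa\cdot\bfw(t)$, then
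$B(q,z;\bfa)$ is a multiple of $(z-\xi q)^{j-1}$, and this gives (i). Also, in each summand
one has $B(q,z;\bfa)\equiv q^{d-1}\bfa\cdot\bfw(\xi)\mmod p$, so that (ii) follows from the
last relation in \eqref{2.1}. A change of variable shows that
$\oint F^T\dd\bfgam=A(\calZ;H)$.

Let $Z_{b,\xi}$ be the number of summands in $F_{b,\xi}$, and write $z=\xi q+p^bz'$ in each
of them. The pairs $(q,z')$ form an $(a-b)$-separated set. Moreover, one has
$p^bB(q,z;\bfgam)=B(q,z';\bfgam')$, where $\bfgam'$ is obtained from $\bfgam$ by applying
a non-singular integral matrix depending only on $p^b$ and $\xi$. The inductive hypothesis
therefore gives
$$
\oint F_{b,\xi}^T\dd\bfgam\le C_ap^{-2\eta b}Z_{b,\xi}(Z_{b,\xi}+Hp^{1-b})^{T-1}
\quad(1\le b\le N).
$$
Hence $\Omega\le C_ap^{-2\eta}Z(Z+H)^{T-1}$, and by H\"older's inequality
$$
\Lambda_b\le C_ap^{-2\eta b}Z(Z+pH)^{T-1}\le C_ap^{T-2\eta b}Z(Z+H)^{T-1}.
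$$
Since $C(N+1)p^{-\eta}\le 1$, Lemma \ref{lemma4.1} now confirms \eqref{5.1}.

Finally, let $\calZ$ be as in the statement of the theorem, and choose $a$ with
$X^2\le p^a<pX^2$. Distinct pairs in $\calZ$ satisfy $0<|zq'-z'q|<X^2$, and so the pairs
with $p\nmid q$ form an $a$-separated set. The others have $p\nmid z$, and are handled by
interchanging $q$ and $z$ and reversing the order of the coordinates of $\bfgam$. Thus
$A(\calZ;H)\ll_\eta X^{4\eta}Z(Z+H)^{T-1}$, and the theorem follows.
\end{proof}

\section{Sums over arithmetic progressions}
In this section we take $s=s_0$, and we put $\kappa=(k-r)/(k-r+2)$. From \eqref{1.2}, one
has
\begin{equation}\label{6.1}
s-k(k-1)/2=(k+1)\kappa\quad\text{and}\quad s-K+r=(r-1)\kappa .
\end{equation}
When $q\in\dbN$ and $P>0$, we define
$$
f_q(\bfalp;z,P)=\sum_{\substack{1\le x\le P\\ x\equiv z\mmod q}}e(\psi(x;\bfalp))
\quad\text{and}\quad
U(q;P)=\frac1q\sum_{\substack{z=1\\(z,q)=1}}^q\oint|f_q(\bfalp;z,P)|^{2s}\dd\bfalp ,
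$$
so that $U(1;X)=I_{s,k,r}(X)$. We first show how the modulus may be enlarged.

\begin{lemma}\label{lemma6.1}
There is a number $N=N(k,r)$ such that, whenever $p>k$ is a prime not dividing $q$, one has
$$
U(q;P)\ll U(q;P/p)+p^{s+(k+1)\kappa}U(qp;P)+\sum_{b=1}^Np^{(s+k\kappa)b}U(qp^b;P).
$$
\end{lemma}

\begin{proof}
Separate from $f_q(\bfalp;z,P)$ the terms in which $p\mid x$. On writing $x=px'$ and
replacing $p^j\alpha_j$ by $\alpha_j$, we see that their contribution to $U(q;P)$ is
$O(U(q;P/p))$. For fixed $z$, let $h(\bfalp)$ denote the sum of the remaining terms, and
let $h_{b,\xi}(\bfalp)$ be the part of this sum in which $x\equiv\xi\mmod{p^b}$.

We take $d=k-1$, and define $\bfw$ by the relation $\bfa\cdot\bfw(t)=\psi'(t;\bfa)$. Its
components are linearly independent modulo $p$, since $p>k$. We check that the functions
$F_{b,\xi}=|h_{b,\xi}|^2$ form a tower. If $(t-\xi)^{j-1}$ divides $\psi'(t;\bfa)$, then
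$(t-\xi)^j$ divides $\psi(t;\bfa)-\psi(\xi;\bfa)$ in $\dbZ[t]$. Translation by
$p^{-jb}\bfa$ thus multiplies $h_{b,\xi}$ by a constant of modulus $1$, and this gives (i).
Next, Taylor's formula shows that
$$
|h_{b,\xi}(\bfalp+p^{-b-1}\bfa)|^2=
\biggl|\sum_{v=0}^{p-1}h_{b+1,\xi+vp^b}(\bfalp)e\bigl(v\,\bfa\cdot\bfw(\xi)/p\bigr)\biggr|^2.
$$
When $p\nmid\xi$, one has $\bfw(\xi)\not\equiv{\mathbf 0}\mmod p$, and (ii) follows by
orthogonality. When $p\mid\xi$, all the functions concerned vanish.

We now compare $h$ with $F=\sum_c|h_{1,c}|^2$, starting from the identity
$$
h(\bfalp+\bfa/p)=\sum_{c=1}^ph_{1,c}(\bfalp)e(\psi(c;\bfa)/p).
$$
By Newton's formulae, at most $k!\,p$ tuples $(c_1,\ldots,c_k)\in\dbF_p^k$ have prescribed
power sums of all degrees $j\le k$ with $j\ne r$. Orthogonality and Cauchy's inequality
therefore show that the mean of $|h(\bfalp+\bfa/p)|^{2k}$ over $\bfa$ modulo $p$ is at most
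$k!\,pF(\bfalp)^k$. Since $|h(\bfalp+\bfa/p)|^2\le pF(\bfalp)$ and $s\ge k$, we deduce that
$$
\oint|h|^{2s}\dd\bfalp\ll p^{s-d}\oint F^s\dd\bfalp .
$$
We apply Lemma \ref{lemma4.2}, noting from \eqref{6.1} that $s-T=(k+1)\kappa$ and
$\tau=k\kappa$. On estimating $\Lambda_b$ by H\"older's inequality, we obtain
$$
\oint|h|^{2s}\dd\bfalp\ll p^{s-1+(k+1)\kappa}\sum_{c=1}^p\oint|h_{1,c}|^{2s}\dd\bfalp
+\sum_{b=1}^Np^{(s-1+k\kappa)b}\sum_{\xi=1}^{p^b}\oint|h_{b,\xi}|^{2s}\dd\bfalp .
$$
The pairs $(z,\xi)$ with $(z,q)=1$ and $p\nmid\xi$ correspond to the reduced residue
classes modulo $qp^b$. The lemma thus follows on summing over $z$ and dividing by $q$.
\end{proof}

Our second lemma shows that $U(q;P)$ has diagonal size on average over any sufficiently
large set of moduli. Here we use Vinogradov's mean value theorem
\cite{BDG2016, Woo2016}, which states that for $n\ge 1$ and $Y\ge 1$ one has
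\begin{equation}\label{6.2}
\oint\biggl|\sum_{|y|\le Y}e(\beta_1y+\ldots+\beta_ny^n)\biggr|^{n(n+1)}\dd\bfbet
\ll Y^{n(n+1)/2+\eps}.
\end{equation}
The arrangement of H\"older's inequality below is that of \cite[\S7]{BW2017}.

\begin{lemma}\label{lemma6.2}
Let $1\le Q\le X$, let $\calQ$ be a set of integers $q\le X$ lying in $[Q,2Q)$, and suppose
that $1\le P_q\le X$ for each $q\in\calQ$. Then
$$
\sum_{q\in\calQ}U(q;P_q)\ll X^\eps(X/Q)^s\bigl(\card\calQ+X^{r-1}Q^{-k}\bigr).
$$
\end{lemma}

\begin{proof}
We may suppose that $\calQ$ is non-empty. Put $Y=X/Q$ and $H=2+X^rQ^{-k}$. For
$\bfbet\in\dbT^k$, define
$$
g(\bfbet)=\max_{\mathcal I}\biggl|\sum_{y\in\mathcal I}e(\beta_1y+\ldots+\beta_ky^k)\biggr|,
$$
where $\mathcal I$ runs over the subintervals of $[-Y,Y]$. Let $\bfu$ be the $r$-th
coordinate vector. By partial summation, one has
\begin{equation}\label{6.3}
g(\bfbet)\ll g(\bfbet+\theta\bfu)\quad(|\theta|\le Y^{-r}).
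\end{equation}

Let $\calZ$ be the set of coprime pairs $(q,z)$ with $q\in\calQ$ and $1\le z\le X$. Given
such a pair, we define $\bfbet(\bfalp)$ by the identity
$$
\psi(qy+z;\bfalp)=\psi(z;\bfalp)+\beta_1(\bfalp)y+\ldots+\beta_k(\bfalp)y^k,
$$
so that $|f_q(\bfalp;z,P_q)|\le g(\bfbet(\bfalp))$. Let $\bfv=\bfv(q,z)$ have coordinates
$$
v_j=0\quad(1\le j<r)\quad\text{and}\quad v_j=\binom jrq^{k-j}(-z)^{j-r}\quad(r\le j\le k).
$$
Then $q^{-k}\bfbet(\bfalp)\cdot\bfv$ is the coefficient of $x^r$ in $\psi(x;\bfalp)$, which
is zero. The linear map $\bfalp\mapsto\bfbet(\bfalp)$ is injective, and hence maps
$\dbR^{k-1}$ onto the hyperplane orthogonal to $\bfv$. The greatest common divisor $l$ of
$v_1,\ldots,v_k$ divides both $q^{k-r}$ and $\binom krz^{k-r}$, so that
$l\le\binom kr$. Since $\bfv/l$ is primitive, we obtain a continuous homomorphism from
$\dbT^{k-1}$ onto the group
$$
\grT=\{\bfbet\in\dbT^k:\bfbet\cdot\bfv/l\in\dbZ\},
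$$
and this carries Lebesgue measure to normalised Haar measure.

As $\theta$ ranges over the interval $|\theta|\le(Hq^{k-r})^{-1}$, the cosets
$\grT+\theta\bfu$ sweep out uniformly the set on which
$\|\bfbet\cdot\bfv/l\|\le(lH)^{-1}$. This set has measure $2/(lH)$, and on it one has
$\Phi_H(\bfbet\cdot\bfv)\ge H$. Since $Hq^{k-r}\ge Y^r$, we may average \eqref{6.3} over
these values of $\theta$ to obtain
$$
\oint|f_q(\bfalp;z,P_q)|^{2s}\dd\bfalp\ll\oint g(\bfbet)^{2s}\Phi_H(\bfbet\cdot\bfv)\dd\bfbet .
$$
Each residue class modulo $q$ contains at least $X/(2q)$ integers from $[1,X]$, and hence
\begin{equation}\label{6.4}
\sum_{q\in\calQ}U(q;P_q)\ll X^{-1}\oint g^{2s}G\dd\bfbet,\quad\text{where}\quad
G(\bfbet)=\sum_{(q,z)\in\calZ}\Phi_H(\bfbet\cdot\bfv(q,z)).
\end{equation}

Now put $R=r(r-1)/2$ and $m=(k-r+1)(k-r+2)/2$. Since $K-R=(k+r)(k-r+1)/2$, the definition
\eqref{1.2} gives $s=K(1-1/m)+R/m$. Thus
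\begin{equation}\label{6.5}
\oint g^{2s}G\dd\bfbet\le\Bigl(\oint g^{2K}\dd\bfbet\Bigr)^{1-1/m}
\Bigl(\oint g^{2R}G^m\dd\bfbet\Bigr)^{1/m}.
\end{equation}
On detecting the condition $y\in\mathcal I$ by orthogonality, one finds that
$$
g(\bfbet)\ll\int_0^1\biggl|\sum_{|y|\le Y}e((\beta_1+\theta)y+\beta_2y^2+\ldots+\beta_ky^k)
\biggr|\min\{Y,\|\theta\|^{-1}\}\dd\theta .
$$
Minkowski's inequality and \eqref{6.2} therefore give
$\oint g^{2K}\dd\bfbet\ll X^\eps Y^K$. When $r\ge 2$, the same argument with $n=r-1$ shows
that the integral of $g^{2R}$ over $\beta_1,\ldots,\beta_{r-1}$ is $O(X^\eps Y^R)$. This
bound is uniform in $\beta_r,\ldots,\beta_k$, because these variables merely attach weights
of modulus $1$ to the solutions counted by \eqref{6.2}. When $r=1$, of course, one has
$R=0$.

The function $G$ depends only on $\beta_r,\ldots,\beta_k$. Indeed, one has
$\bfbet\cdot\bfv=B(q,z;\bfgam)$, with $d=k-r+1$ and
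$\gamma_{j-r+1}=(-1)^{j-r}\binom jr\beta_j$. For this value of $d$ we have $T=m$, and so
Theorem \ref{theorem2.1} yields
$$
\oint g^{2R}G^m\dd\bfbet\ll X^\eps Y^RA(\calZ;H)\ll X^{2\eps}Y^R(X\card\calQ+H)^m.
$$
The lemma follows on inserting these bounds into \eqref{6.5} and \eqref{6.4}.
\end{proof}

\section{The proof of Theorems \ref{theorem1.1} and \ref{theorem1.2}}
If $I_{s_0,k,r}(X)$ were too large, then repeated use of Lemma \ref{lemma6.1} would
produce more moduli with large mean value than Lemma \ref{lemma6.2} permits. We now make
this argument precise.

\begin{proof}[The proof of Theorem \ref{theorem1.1}]
We begin with the case $s=s_0$, retaining the notation of \S6. Let $N$ be as in Lemma
\ref{lemma6.1}, let $0<\delta<1/(kN)$, and put $M=X^\delta$. We take $X$ large in terms of
$\delta$, and allow implicit constants to depend on $\delta$. Define
$$
\rho(q)=(q/X)^s\max_{1\le P\le X}(X/P)^\delta U(q;P).
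$$
Let $p$ be a prime with $M<p\le 2M$ and $p\nmid q$. When we estimate $\rho(q)$ by Lemma
\ref{lemma6.1}, the term $U(q;P/p)$ contributes $O(p^{-\delta}\rho(q))$, and may be
absorbed on the left hand side. Thus
\begin{equation}\label{7.1}
\rho(q)\ll p^{(k+1)\kappa}\rho(qp)+\sum_{b=1}^Np^{k\kappa b}\rho(qp^b).
\end{equation}

Let $\calE$ be the set of natural numbers $q\le X$ with $\rho(q)\ge M^2$. We apply Lemma
\ref{lemma6.2} to $\calQ=\calE\cap[Q,2Q)$, with $\eps=\delta/2$, and find that
$$
M^2\card\calQ\ll M^{3/2}(\card\calQ+X^{r-1}Q^{-k}).
$$
Hence $\card\calQ\le X^{r-1}Q^{-k}$ whenever $1\le Q\le X$. By taking $Q=q$, and by
summing over dyadic intervals, respectively, we infer that
\begin{equation}\label{7.2}
q^k\le X^{r-1}\quad(q\in\calE)\quad\text{and}\quad\sum_{q\in\calE}q^k\ll X^{r-1}\log X.
\end{equation}

Write $\sigma(q)=q^k\rho(q)^{1/\kappa}$ and $J=(k+1)N+3$. Suppose that $q\in\calE$
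satisfies $\rho(q)\ge M^J$, and let $p$ be as above. The largest term on the right hand
side of \eqref{7.1} involves a modulus $qp^b$, with $1\le b\le N$, for which
$$
\sigma(q)\ll p\,\sigma(qp^b)\quad\text{and}\quad\rho(qp^b)\gg M^{J-(k+1)N}=M^3.
$$
It follows from \eqref{7.2} that $qp^b\le X^{1-2/k}(2M)^N\le X$, and so $qp^b\in\calE$.
At most $1/\delta$ primes exceeding $M$ divide $q$, and hence there are $\gg M/\log M$
admissible primes $p$. On averaging over them, we deduce that
\begin{equation}\label{7.3}
\sigma(q)\ll(\log X)\sum_{\substack{M<p\le 2M\\ p\nmid q}}\
\sum_{\substack{1\le b\le N\\ qp^b\in\calE}}\sigma(qp^b).
\end{equation}

For $n\ge 0$, let $\Sigma_n$ be the sum of $\sigma(q)$ over those $q\in\calE$ having
exactly $n$ distinct prime factors, all of which lie in $(M,2M]$. We estimate the terms
with $\rho(q)<M^J$ by means of \eqref{7.2}, and the others by means of \eqref{7.3}. Each
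modulus $qp^b$ arises from at most $n+1$ values of $q$, and so
$$
\Sigma_n\ll\bigl(M^{J/\kappa}X^{r-1}+(n+1)\Sigma_{n+1}\bigr)\log X.
$$
Since $\Sigma_n=0$ for $n>1/\delta$, we conclude that
$\Sigma_0\ll M^{J/\kappa}X^{r-1}(\log X)^{1+1/\delta}$. But either $\rho(1)<M^2$, or else
$\rho(1)=\Sigma_0^\kappa$. In both cases, one has
$$
I_{s,k,r}(X)\le X^s\rho(1)\ll X^{s+(r-1)\kappa+(J+1)\delta}.
$$
The number $J$ is independent of $\delta$. Thus, on recalling \eqref{6.1}, we arrive at
\begin{equation}\label{7.4}
I_{s_0,k,r}(X)\ll X^{s_0+(r-1)\kappa+\eps}=X^{2s_0-K+r+\eps}.
\end{equation}

It remains to obtain the asymptotic formula for $s>s_0$, and this is a routine application
of the circle method. Write $f(\bfalp)=f_1(\bfalp;1,X)$ and $L=X^{1/(4k)}$. Let
$\grM\subseteq\dbT^{k-1}$ be the union of the disjoint boxes
$$
|\alpha_j-a_j/q|\le LX^{-j}\quad(1\le j\le k,\ j\ne r),
$$
with $1\le a_j\le q\le L$ and $(q,\bfa)=1$. By Weyl's estimate in its simultaneous form
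(see \cite[Theorem 1.6]{Woo2012}), there is a number $\omega=\omega(k)>0$ such that
$f(\bfalp)\ll X^{1-\omega}$ outside $\grM$. In view of \eqref{7.4}, the complement of
$\grM$ therefore contributes $o(X^{2s-K+r})$ to $I_{s,k,r}(X)$. Next put
$$
S(q,\bfa)=\frac1q\sum_{x=1}^qe(\psi(x;\bfa)/q)\quad\text{and}\quad
v(\bftet)=\int_0^1e(\psi(t;\bftet))\dd t.
$$
By \cite[Theorems 7.1--7.3]{Vau1997}, one has
\begin{equation}\label{7.5}
S(q,\bfa)\ll q^{\eps-1/k}\quad((q,\bfa)=1)\quad\text{and}\quad
v(\bftet)\ll(1+|\bftet|)^{-1/k},
\end{equation}
and on each box $f(\bfalp)=XS(q,\bfa)v(\bftet)+O(L^2)$, where
$\theta_j=X^j(\alpha_j-a_j/q)$. The measure of $\grM$ is $O(L^{2k-1}X^{r-K})$. For each
fixed $u\ge s_0$, we thus obtain
$$
\int_\grM|f(\bfalp)|^{2u}\dd\bfalp=X^{2u-K+r}\bigl(\grS_u(L)\grJ_u(L)+O(L^{2k+1}/X)\bigr),
$$
where
$$
\grS_u(L)=\sum_{q\le L}\ \sum_{\substack{1\le\bfa\le q\\(q,\bfa)=1}}|S(q,\bfa)|^{2u}
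\quad\text{and}\quad\grJ_u(L)=\int_{[-L,L]^{k-1}}|v(\bftet)|^{2u}\dd\bftet .
$$
Both of these quantities are $\gg 1$. It therefore follows from \eqref{7.4} that
$\grS_{s_0}(L)$ and $\grJ_{s_0}(L)$ are $O(L^\eps)$ for all large $L$. A dyadic dissection
and \eqref{7.5} now show that, when $s>s_0$, both $\grS_s(L)$ and $\grJ_s(L)$ tend to
finite positive limits as $L\to\infty$. The asymptotic formula follows, with $C_{s,k,r}$
the product of these limits.
\end{proof}

\begin{proof}[The proof of Theorem \ref{theorem1.2}]
When $s=k(k-1)/2$, the required estimate is \eqref{1.3}. When $s=s_0$, it follows from
\eqref{6.1} that $\Delta=(r-1)\kappa$, and the required estimate is \eqref{7.4}. Since
$s+\Delta$ is a linear function of $s$, the intermediate cases follow by H\"older's
inequality.
\end{proof}

\end{document}
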